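\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\s}{\boldsymbol{\sigma}}
\newcommand{\ev}{{\bf e}}
\newcommand{\Hv}{{\bf H}}
\newcommand{\tv}{{\bf t}}
\newcommand{\mv}{{\bf m}}
\newcommand{\Mv}{{\bf M}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Optimal bounds on global and local order parameter fluctuations in ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{We determine how large the equilibrium fluctuations of the magnetization of a ferromagnet in a field can be. For classical spins with any number of components and arbitrary ferromagnetic pair couplings, we prove that the product of the field and the variance per spin, in units of $k_BT$, is at most an explicit function of the mean magnetization. No smaller function is possible. We also show that, at a given field and temperature, independent spins have the largest ratio of variance to mean. Both bounds hold at every temperature, for the full system and for any part of it, and we obtain a matching bound on large deviations. They strictly sharpen the equilibrium uncertainty relations of Guioth and Lacoste. For vector spins, the proof follows the zeros of the distribution of one spin as the fields are varied.}

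\pacs{05.50.+q}{Lattice theory and statistics}
\pacs{05.40.-a}{Fluctuation phenomena, random processes, noise, and Brownian motion}
\pacs{75.10.Hk}{Classical spin models}

\maketitle

Thermodynamic uncertainty relations constrain the fluctuations of a current through its mean and the dissipation \cite{Barato,Gingrich}. Guioth and Lacoste \cite{GL} proposed an equilibrium counterpart, in which a symmetry breaking field $B>0$ plays the role of the dissipation. For the magnetization $M_N$ of $N$ spins, measured along the field, it states that
\be
\beta B\,\Var(M_N)\le\langle M_N\rangle ,
\label{GL}
\ee
with $\beta=1/k_BT$. They obtained it under the assumption that the susceptibility decreases with $B$. Under further assumptions they gave a {\it local} version, for a part of the system, in which $B$ is replaced by an effective field.

Equation~(\ref{GL}) can now be deduced from known theorems. For Ising ferromagnets it follows from the Griffiths-Hurst-Sherman (GHS) inequality \cite{GHS}. It also follows from the Lee-Yang property \cite{LY}. Indeed, the partition function is then proportional to a product $\prod_k(1+B^2/B_k^2)$ \cite{Newman}, so that $\langle M_N\rangle/B$ decreases (see \cite{Miyao} for a recent use of this argument). That property has long been known for spins with up to three components \cite{DN,LS}, and Liu \cite{Liu} and Sun \cite{Sun} have just proved it for any number of components. However, Eq.~(\ref{GL}) is accurate only when the magnetization is small. In the opposite direction, isometric fluctuation relations \cite{LG} give a lower bound on the variance, which is attained by a single spin but becomes weak for large systems \cite{VPG}.

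In this paper we find the optimal upper bound. We consider unit vectors $\s_1,\dots,\s_N$ in $\mathbb R^d$, with $d\ge1$, and the Boltzmann weight
\be
\exp\Big(\sum_{i<j}J_{ij}\,\s_i\cdot\s_j+\sum_i h_is_i\Big),\qquad s_i=\s_i\cdot\ev ,
\label{model}
\ee
where $\ev$ is a fixed unit vector. The couplings $J_{ij}\ge0$ and the fields $h_i>0$ are arbitrary and include the factor $\beta$. A uniform field corresponds to $h_i=h=\beta B$.

Let $F(y)$ be the average of $e^{y\,\s\cdot\ev}$ over the unit sphere, and let $L=F'/F$ be the magnetization curve of a free spin. Thus $L(y)=\tanh y$ for Ising spins, $I_1(y)/I_0(y)$ for XY spins, and $\coth y-1/y$ for Heisenberg spins. With $y=L^{-1}(m)$, we define
\be
\psi(m)=yL'(y)=y(1-m^2)-(d-1)m .
\label{psi}
\ee
This function vanishes at $m=0$ and $m=1$, and $0<\psi(m)<m$ in between. Our central result is that, for every spin $i$,
\be
\sum_{j=1}^N h_j\,|\Cov(s_i,s_j)|\le\psi(m_i),\qquad m_i=\langle s_i\rangle .
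\label{main}
\ee

In a uniform field, this has two consequences for the magnetization $M_n=\sum_{i\in\Lambda}s_i$ of any set $\Lambda$ of $n\le N$ spins. The first one is
\be
\beta B\,\Var(M_n)\le n\,\hat\psi\big(\langle M_n\rangle/n\big),
\label{optm}
\ee
where $\hat\psi$ is the smallest concave function above $\psi$. For $d\ne2$ one has $\hat\psi=\psi$. For $d=2$ one may still use $\psi$ when all the $m_i$ are equal. The second one is
\be
\frac{\Var(M_n)}{\langle M_n\rangle}\le\frac{L'(\beta B)}{L(\beta B)} .
\label{opth}
\ee
Neither function on the right can be lowered at any point, and both bounds are strictly stronger than Eq.~(\ref{GL}). The gain in Eq.~(\ref{optm}) is a factor $\hat\psi(m)/m$, which tends to zero as $m\to1$. It is therefore large deep in the ordered phase, however weak the field.

The paper is organized as follows. We start with free spins and rigid clusters, which establish optimality, and then prove Eq.~(\ref{main}). Next we extend it to large deviations, and finally we discuss the effective field of a {\it local} order parameter. Three appendices contain the technical steps.

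The simplest case is that of independent spins. Then $\langle M_n\rangle=nL(h)$ and $\Var(M_n)=nL'(h)$, so Eq.~(\ref{opth}) is an equality at every field. For Ising spins its right hand side is $2/\sinh(2\beta B)$, the maximum found for two spins in Ref.~\cite{GL}. For $d\ge2$ it decays as $(d-1)/2(\beta B)^2$ at large field.

Now take $K$ spins and let their mutual couplings tend to infinity. They form a rigid cluster, with $m=L(Kh)$ and $\Var(M_K)=K^2L'(Kh)$. Hence
\be
h\,\Var(M_K)/K=\psi(m).
\label{cluster}
\ee
When $h$ is small, $Kh$ can approximate any positive number. Placing independent clusters side by side gives convex combinations of the points $(m,\psi(m))$. These fill the whole region
\be
0\le m\le1,\qquad 0\le x\le\hat\psi(m).
\label{region}
\ee
Once Eq.~(\ref{optm}) is proved, it follows that this region is exactly the closure of the set of pairs $(m,x)=(\langle M_N\rangle/N,\ \beta B\,\Var(M_N)/N)$ which ferromagnets can produce.

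This example suggests attaching to each spin of a general ferromagnet an apparent field and an apparent cluster size,
\be
y_i=L^{-1}(m_i),\qquad K_i=y_i/h_i .
\label{yK}
\ee
We will see that $K_i\ge1$.

We now prove Eq.~(\ref{main}) for $d\ge2$. Ising spins need a different argument, given in appendix C. We use the Lee-Yang theorem in the following form (Theorem 1.1 of \cite{Liu} and, independently, Corollary 1 of \cite{Sun}; see \cite{LS} for $d=2$). Let $Z(\Hv)$ be the partition function obtained by replacing $h_js_j$ in Eq.~(\ref{model}) by $\Hv_j\cdot\s_j$, with $\Hv_j\in\mathbb C^d$. Then
\be
Z(\Hv)\ne0\quad\text{if}\quad \re H_j^{\parallel}>\Vert\im\Hv_j^{\perp}\Vert\ \text{ for all } j,
\label{LY}
\ee
where $\parallel$ and $\perp$ refer to the direction $\ev$.

Fix a spin $i$, and write $s=s_i$, $m=m_i$ and $y=y_i$. Choose numbers $\epsilon_j\in[-1,1]$ and vary the fields as $h_j(t)=h_je^{\epsilon_jt}$. In appendix A we deduce from Eq.~(\ref{LY}) that the probability density of $s$ has the form
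\be
p_t(s)\propto(1-s^2)^{\frac{d-3}{2}}\,e^{h_i(t)s}\prod_k\Big(1+\frac{s}{a_k(t)}\Big),
\label{product}
\ee
with $a_k(t)>1$ and $\sum_k1/a_k(t)<\infty$. We also show there that the zeros $-a_k$ move at a limited speed. Their right derivatives at $t=0$ satisfy
\be
|\dot a_k|\le q_k,\qquad q_k=\sqrt{a_k^2-1},
\label{speed}
\ee
and $\ln p_t$ may be differentiated term by term. From now on all averages are taken at $t=0$. The product in Eq.~(\ref{product}) is nondecreasing in $s$, so $m\ge L(h_i)$, that is $K_i\ge1$.

The derivative of $m_i$ with respect to $t$ can be computed from Eq.~(\ref{model}) or from Eq.~(\ref{product}). Equating the results gives
\[
\sum_j\epsilon_jh_j\Cov(s_i,s_j)=\epsilon_ih_i\Var(s)-\sum_k\dot a_k\Big\langle\frac{m-s}{s+a_k}\Big\rangle .
\]
Each average in the last sum is nonnegative, because $1/(s+a_k)$ decreases with $s$. Taking $\epsilon_j$ to be the sign of $\Cov(s_i,s_j)$, we find
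\be
\sum_jh_j|\Cov(s_i,s_j)|\le h_i\Var(s)+\sum_kq_k\Big\langle\frac{m-s}{s+a_k}\Big\rangle .
\label{sum1}
\ee
The mean has a similar expansion. Since $(1-s^2)p_0(s)$ vanishes at $s=\pm1$, its derivative integrates to zero, which gives
\be
(d-1)m=h_i\langle1-s^2\rangle+\sum_k\Big\langle\frac{1-s^2}{s+a_k}\Big\rangle .
\label{sum2}
\ee

We compare these two sums term by term. For a free spin of mean $m$, the average of $1-s^2$ equals $w(m)=(d-1)m/y$. If we set
\be
R=\frac{1-m^2}{w(m)}-1,
\label{R}
\ee
then $\psi(m)=(d-1)mR$. Equation~(\ref{main}) is therefore a consequence of the two inequalities
\begin{align}
\Var(s)&\le R\,\langle1-s^2\rangle,\label{term0}\\
q_k\Big\langle\frac{m-s}{s+a_k}\Big\rangle&\le R\,\Big\langle\frac{1-s^2}{s+a_k}\Big\rangle .\label{termk}
\end{align}

To prove them, let $p$ be any probability density which is the product of $(1-s^2)^{(d-3)/2}$ and a positive log-concave function, and suppose that its mean $\mu$ is positive. Let $p_*$ be the density of a free spin with the same mean. We use a classical crossing argument \cite{KN}. Since $\ln(p/p_*)$ is concave, the set where $p\ge p_*$ is an interval $[s_-,s_+]$. Hence $(s-s_-)(s-s_+)(p-p_*)\le0$ everywhere. After integration only the term in $s^2$ survives, so that
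\be
\int_{-1}^1(1-s^2)\,p(s)\,ds\ge w(\mu).
\label{crossing}
\ee
For $p=p_0$, this gives $(1+R)\langle1-s^2\rangle\ge1-m^2$, which is Eq.~(\ref{term0}).

For Eq.~(\ref{termk}), we drop the index $k$ and remove the corresponding factor from the product. The resulting probability density $\tilde p\propto p_0/(s+a)$ is again of the above type. Its mean $\mu$ is positive, because all the remaining factors increase with $s$. Let $\tilde w$ be its average of $1-s^2$, and let $\Delta=m-\mu\ge0$. In this notation, Eq.~(\ref{termk}) reads
\be
q\Delta\le R\,\tilde w .
\label{goal}
\ee
Since $p_0=(s+a)\tilde p/(\mu+a)$ has mean $m$, we have $m(\mu+a)=1-\tilde w+a\mu$, or $1-m\mu=\tilde w+a\Delta$. It follows that
\begin{align}
(1-m^2)(1-\mu^2)&=(1-m\mu)^2-\Delta^2\nonumber\\
&=\tilde w^2+2a\tilde w\Delta+q^2\Delta^2\nonumber\\
&\ge(\tilde w+q\Delta)^2 .
\label{square}
\end{align}
We show in appendix B that $w(m)/\sqrt{1-m^2}$ decreases on $0<m<1$. Together with Eq.~(\ref{crossing}), this gives
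\be
\frac{\tilde w}{\sqrt{1-\mu^2}}\ge\frac{w(\mu)}{\sqrt{1-\mu^2}}\ge\frac{w(m)}{\sqrt{1-m^2}} .
\label{chain}
\ee
Using Eq.~(\ref{chain}) to eliminate $1-\mu^2$ from Eq.~(\ref{square}), we obtain
\[
\tilde w+q\Delta\le\tilde w\,\frac{1-m^2}{w(m)}=(1+R)\,\tilde w .
\]
This is Eq.~(\ref{goal}), and Eq.~(\ref{main}) is proved.

In a uniform field, summing Eq.~(\ref{main}) over $i\in\Lambda$ gives
\be
h\,\Var(M_n)\le h\sum_{i\in\Lambda}\sum_{j=1}^N|\Cov(s_i,s_j)|\le\sum_{i\in\Lambda}\psi(m_i).
\label{summed}
\ee
Equation~(\ref{optm}) follows from $\psi\le\hat\psi$ and Jensen's inequality. Next, $\psi(m_i)=\eta(y_i)m_i$, where $\eta(y)=yL'(y)/L(y)$ decreases strictly from $\eta(0)=1$ (see appendix B). Since $y_i\ge h$, the last sum in Eq.~(\ref{summed}) is at most $\eta(h)\langle M_n\rangle$, which proves Eq.~(\ref{opth}). These optimal variance bounds are our first main result.

Rigid clusters are also extremal for rare fluctuations. We claim that, for arbitrary real vectors $\tv_i$,
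\be
\Big\langle e^{\sum_i\tv_i\cdot\s_i}\Big\rangle\le\prod_i\left[\frac{F(\Vert y_i\ev+K_i\tv_i\Vert)}{F(y_i)}\right]^{1/K_i}.
\label{mgf}
\ee
For independent rigid clusters in a uniform field, this is an equality whenever $\tv_i$ is constant on each cluster.

To prove Eq.~(\ref{mgf}), we note that
\[
\frac{\partial\ln y_i}{\partial\ln h_j}=\frac{h_j\Cov(s_i,s_j)}{\psi(m_i)} .
\]
Let $Z(g)$ and $y_i(g)$ denote the partition function and the apparent fields for another set of positive fields $g_j$. Integrating Eq.~(\ref{main}) along a straight line in the variables $\ln h_j$ gives
\be
\Big|\ln\frac{y_i(g)}{y_i}\Big|\le r(g),\qquad r(g)=\max_j\Big|\ln\frac{g_j}{h_j}\Big| .
\label{lip}
\ee
For $\kappa>1$, define
\[
G(g)=\ln Z(g)-\sum_i\int_{h_i}^{g_i}L\big(y_i\,(x/h_i)^\kappa\big)\,dx ,
\]
and let $g$ maximize $G$ on a box $r(g)\le r_0$. Suppose that $r=r(g)>0$, and choose $i$ with $g_i=h_ie^{\pm r}$. By Eq.~(\ref{lip}), the derivative
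\[
\partial G/\partial g_i=L(y_i(g))-L(y_ie^{\pm\kappa r})
\]
is negative for the upper sign and positive for the lower sign. Moving $g_i$ towards $h_i$ then increases $G$ within the box, a contradiction. So the maximum is at $g=h$, for every $r_0$. Letting $\kappa\to1$, we obtain
\be
\frac{Z(g)}{Z(h)}\le\prod_i\left[\frac{F(K_ig_i)}{F(y_i)}\right]^{1/K_i},
\label{Zbound}
\ee
which extends to $g_i\ge0$ by continuity.

The left hand side of Eq.~(\ref{mgf}) equals $Z(\Hv)/Z(h)$, with $\Hv_i=h_i\ev+\tv_i$. The even moments of a uniform unit vector are positive multiples of Gaussian moments, and the odd ones vanish. Expanding the exponential and applying Wick's rule therefore expresses $Z(\Hv)$ as a series in the products $\Hv_i\cdot\Hv_j$ with nonnegative coefficients. Hence $Z(\Hv)\le Z(g)$ with $g_i=\Vert\Hv_i\Vert$, and Eq.~(\ref{mgf}) follows from Eq.~(\ref{Zbound}).

As an application, take a uniform field and suppose that all spins have the same mean $m^*=L(y)$, as on a periodic lattice. Let $\Mv_n=\sum_{i\in\Lambda}\s_i$, and choose $\tv_i=\tv$ in $\Lambda$ and $\tv_i=0$ elsewhere. The Chernoff bound gives, for every compact convex set $A$ and every $n$,
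\be
{\rm Prob}(\Mv_n/n\in A)\le\exp\Big(-n\inf_{\mv\in A}\Phi_*(\mv)\Big).
\label{chernoff}
\ee
Here $\Phi_*$ is the Legendre transform of the function $K^{-1}\ln[F(\Vert y\ev+K\tv\Vert)/F(y)]$, with $K=y/h$. In terms of $I(x)=\sup_z[zx-\ln F(z)]$, it reads
\be
\Phi_*(\mv)=\frac{I(\Vert\mv\Vert)-I(m^*)}{K}-h\,(\ev\cdot\mv-m^*).
\label{rate}
\ee
Thus the large deviation function, whenever it exists, is at least $\Phi_*$. For independent rigid clusters of size $K$, it is equal to $\Phi_*$.

Reference~\cite{GL} compares the large deviation function with the parabola $\Phi_{LR}(\mv)=h\Vert\mv-m^*\ev\Vert^2/2m^*$. The difference $\Phi_*-\Phi_{LR}$ depends only on $x=\Vert\mv\Vert$ and vanishes at $x=m^*$. Its derivative is
\[
\frac{x}{K}\left[\frac{L^{-1}(x)}{x}-\frac{L^{-1}(m^*)}{m^*}\right],
\]
which has the sign of $x-m^*$ because $\eta<1$. Hence $\Phi_*>\Phi_{LR}$ except on the sphere $\Vert\mv\Vert=m^*$. On that sphere no gain is possible for the {\it global} order parameter, since the isometric fluctuation relation \cite{LG} already fixes the value $h(m^*-\ev\cdot\mv)$. Equations~(\ref{mgf}) and (\ref{chernoff}) are our second main result.

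We finally return to {\it local} variances. In Ref.~\cite{GL}, the spins outside $\Lambda$ are represented by an effective field $B_{\rm eff}=(1+\alpha_n)B$. In terms of longitudinal components, and with all averages taken at the field $B$, the coefficient is
\[
\alpha_n=\frac{\Cov(M_n,M_N-M_n)}{\Var(M_n)} .
\]
The bound $\beta B_{\rm eff}\Var(M_n)\le\langle M_n\rangle$ was proposed there for the case where $\ln[P(M_n)/P(-M_n)]$ is linear in $M_n$, and was tested in the paramagnetic phase of the Ising model. Now $(1+\alpha_n)\Var(M_n)=\Cov(M_n,M_N)$, and this covariance is also controlled by the double sum in Eq.~(\ref{summed}). Therefore
\be
\beta B_{\rm eff}\,\Var(M_n)\le n\,\hat\psi\big(\langle M_n\rangle/n\big)<\langle M_n\rangle .
\label{local}
\ee
No linearity assumption is needed, and the result holds in the ordered phase as well. For $d\neq2$, the first inequality becomes an equality for any part of a rigid cluster, where $\alpha_n=(N-n)/n$. The same is true for $d=2$ with $\psi$ in place of $\hat\psi$.

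In summary, we have found the exact range of the mean and the scaled variance of the magnetization in classical isotropic ferromagnets. Rigid clusters have the largest fluctuations at a given magnetization, and independent spins have the largest ratio of variance to mean at a given field. For inference, the mean and the variance in a single observation window give the bound $B\le k_BT\,n\hat\psi(\langle M_n\rangle/n)/\Var(M_n)$, with no knowledge of the couplings or of the unobserved spins.

Two ideas used here have precedents in the study of sampling algorithms. Zero-free regions are used there to bound sums of covariances \cite{AASV,CLV}, and covariance bounds valid for all fields are integrated into bounds on generating functions \cite{AJKPV}. The sharp function $\psi$ comes from two further steps: the control of each zero in Eq.~(\ref{speed}), and the term by term comparison of Eqs.~(\ref{sum1}) and (\ref{sum2}).

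We have not proved that the susceptibility of vector spins decreases with the field, and our argument does not need this property. Also, if the uniform field and the magnetization are both prescribed, our examples saturate the bound only when $K$ is an integer. We leave open the exact optimum between these values.

\vskip 0.5cm
\begin{center}
\textbf{Appendix A: Zeros of the distribution of one spin}
\end{center}

We derive Eqs.~(\ref{product}) and (\ref{speed}) for $d\ge2$. Let $Z'$ be the partition function of the spins $j\ne i$, as a function of their vector fields. Choose a unit vector $\ev'\perp\ev$ and put $\ev_\theta=\ev\cos\theta+\ev'\sin\theta$. For complex $t$ and $\theta$, define
\be
f_t(\cos\theta)=Z'\big(\{h_j(t)\,\ev+J_{ij}\,\ev_\theta\}_{j\ne i}\big).
\label{f}
\ee
The right hand side is entire, and it is even and $2\pi$-periodic in $\theta$. Hence $f_t(s)$ is entire in $(t,s)$. For real $t$ it is positive on $[-1,1]$, and by rotational invariance about $\ev$,
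\[
p_t(s)\propto(1-s^2)^{(d-3)/2}e^{h_i(t)s}f_t(s).
\]

We first show that
\be
f_t(\cos\theta)\ne0\quad\text{if}\quad
\begin{cases}|\im t|<\pi/2,\\ |\re\theta|+|\im t|<\pi .\end{cases}
\label{free}
\ee
Under these conditions there is a real $\varphi$ with $|\varphi|<\pi/2-|\im t|$ and $|\varphi+\re\theta|<\pi/2$. A rotation by $\varphi$ in the plane $(\ev,\ev')$ leaves $Z'$ unchanged, and turns the fields into $\Hv_j=h_j(t)\ev_\varphi+J_{ij}\ev_{\varphi+\theta}$. For both signs, the number
\[
\Hv_j\cdot\ev\pm\ii\,\Hv_j\cdot\ev'=h_je^{\epsilon_jt\pm\ii\varphi}+J_{ij}e^{\pm\ii(\varphi+\theta)}
\]
has a positive real part. This is the hypothesis of Eq.~(\ref{LY}), so Eq.~(\ref{free}) holds.

Let $t$ be real. Every complex $s$ outside $(-\infty,-1]$ is of the form $\cos\theta$ with $|\re\theta|<\pi$, and $f_t(-1)>0$. All zeros of $f_t$ therefore lie in $(-\infty,-1)$.

By analytic continuation, $Z'$ is also invariant under rotations by complex angles. After a rotation by $-\theta/2$, the fields in Eq.~(\ref{f}) are linear in $\cos(\theta/2)$ and $\sin(\theta/2)$, whose squares are $(1\pm s)/2$. Thus $|f_t(s)|\le C\exp(C|s|^{1/2})$ for some constant $C$. Hadamard's theorem for functions of order less than one gives
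\[
f_t(s)=f_t(0)\prod_k\big(1+s/a_k(t)\big),
\]
with $\sum_k1/a_k(t)<\infty$. The product may be finite or empty. This is Eq.~(\ref{product}).

Write $a_k=\cosh\tau_k$, with $0<\tau_1\le\tau_2\le\cdots$, and set $\tau_k=\infty$ if there are fewer than $k$ zeros. By Hurwitz's theorem, each $\tau_k$ is a continuous function of real $t$ with values in $(0,\infty]$. We bound its slope as one does for the roots of hyperbolic polynomials (see \cite{Garding}, and the slope bound in \cite{Sun}).

Fix a real $t_0$ and a zero $\tau_0>0$ of $f_{t_0}(-\cosh\tau)$. For complex $t$ near $t_0$, the zeros near $\tau_0$ are given by convergent Puiseux series
\[
\tau(t)=\tau_0+c\,(t-t_0)^\gamma+\cdots,\qquad\gamma>0 .
\]
We have $-\cosh\tau=\cos(\pi\pm\ii\tau)$, and for one choice of sign the real part of $\pi\pm\ii\tau$ is $\pi-|\im\tau|$. Equation~(\ref{free}) then forces
\be
|\im\tau(t)|\le|\im t|
\label{im}
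\ee
on every branch. If $c\ne0$ and $\gamma<1$, this fails along any ray on which $c(t-t_0)^\gamma$ is not real. Hence every branch has the form $\tau_0+c'(t-t_0)+o(|t-t_0|)$. Taking $t-t_0$ real in Eq.~(\ref{im}) shows that $c'$ is real, and taking it imaginary shows that $|c'|\le1$.

Wherever it is finite, each ordered zero $\tau_k$ thus has one-sided derivatives in $[-1,1]$. It is therefore Lipschitz with constant one, and in particular no zero can arrive from infinity or escape to it. Since $\dot a_k=\dot\tau_k\sinh\tau_k$, this proves Eq.~(\ref{speed}).

Finally, let $0<t\le\tau_1(0)/2$ and $|s|\le1$. The difference quotient of $\ln(1+s/a_k)$ between $0$ and $t$ is bounded in absolute value by
\[
\big[\cosh\big(\tau_k(0)-\tau_1(0)/2\big)-1\big]^{-1}.
\]
This is summable over $k$, which justifies the differentiation term by term, uniformly in $s$. The right derivative of the $k$-th term is $\dot a_k/(s+a_k)-\dot a_k/a_k$. Its covariance with $s$ is $-\dot a_k\langle(m-s)/(s+a_k)\rangle$, as used above Eq.~(\ref{sum1}).

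\vskip 0.5cm
\begin{center}
\textbf{Appendix B: Properties of the magnetization curve of a free spin}
\end{center}

The function $L=I_{d/2}/I_{d/2-1}$ is a ratio of Bessel functions. Monotonicity results of the kind we need are classical for such ratios \cite{SS,Segura}, and we include proofs for completeness.

Let $\nu=d-1$ and $D=y\,d/dy$. The equation $F''+\nu F'/y=F$ gives the expression of $w$ used in the main text, together with
\be
DL=y(1-L^2)-\nu L,
\label{riccati}
\ee
which is the second form of Eq.~(\ref{psi}). At small $y$,
\[
L=\frac yd-\frac{y^3}{d^2(d+2)}+O(y^5).
\]
Since $L'$ is the variance of $s$, it is positive. It is at most $\langle(1-s)^2\rangle=O(y^{-2})$ at large $y$, so that $\psi\to0$ as $m\to1$.

(i) {\it The function $\eta=DL/L$ decreases strictly.} From Eq.~(\ref{riccati}),
\[
D\eta=(1-\eta)(\nu+\eta)-2yL\eta .
\]
At small $y$ we have $\eta=1-2y^2/[d(d+2)]+O(y^4)$, so $D\eta<0$. At a first zero of $D\eta$ we would need $D^2\eta\ge0$. But at such a point $D^2\eta=-2\eta\,D(yL)<0$. Hence $D\eta<0$ for all $y>0$. In particular $\eta<1$, and $\psi(m)<m$ for $m>0$. Taking convex combinations gives $\hat\psi(m)<m$ as well.

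(ii) {\it For $d\ge2$, the function $w(m)/\sqrt{1-m^2}$ decreases.} It equals $\nu/\sqrt U$, where $U=W^2-y^2$ and $W=y/L$. By (i) and Eq.~(\ref{riccati}),
\[
DW=W(1-\eta)=dW-U>0,
\]
so that $W\ge W(0)=d$. It follows that $DU=2\nu W^2-2(W-1)U$. Differentiating again,
\[
D^2U+2(W-1)DU=2\big[(d-2)W+DW\big]DW>0 .
\]
The product of $DU$ and $\exp\int_1^y2(W(x)-1)\,dx/x$ is therefore increasing. It tends to zero as $y\to0$, so $DU>0$.

(iii) {\it For $d\ne2$, the function $\psi$ is concave.} Its slope is
\[
u=\frac{d\psi}{dm}=\eta+\frac{D\eta}{\eta}=1-\nu+\frac\nu\eta-2yL .
\]
For $d=1$ this is $1-2y\tanh y$, which decreases. For $d\ge3$, we differentiate and then eliminate $yL$:
\begin{align*}
Du&=\nu-\nu u/\eta-2yL(1+\eta)\\
&=(1+\eta-\nu/\eta)(u+1)+(d-3)(1+\eta).
\end{align*}
The second line is a linear equation for $u+1$ with a nonnegative source. Since $u\to1$ as $y\to0$, it shows that $u+1>0$ everywhere. Differentiating the first line at a zero of $Du$ gives
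\[
D^2u=-2yL(1+2\eta)(u+1)<0 .
\]
At small $y$ we have $u=1-6y^2/[d(d+2)]+O(y^4)$, so $Du<0$. As in (i), we conclude that $Du<0$ for all $y>0$.

\vskip 0.5cm
\begin{center}
\textbf{Appendix C: The case of Ising spins}
\end{center}

We prove Eq.~(\ref{main}) and $K_i\ge1$ for $d=1$, by a standard use of random currents \cite{GHS,Aizenman}. Let $V$ be the set of spins other than $i$. For $X\subset V$, let $Z_\pm(X)$ be the partition function of the spins of $X$ alone, in the fields $h_j\pm J_{ij}$, divided by $2^{|X|}$. Then
\be
y_i=h_i+\frac12\ln\frac{Z_+(V)}{Z_-(V)} .
\label{yising}
\ee
The ratio $Z_+(X)/Z_-(X)$ equals $(1+x)/(1-x)$, where $x$ is the mean of $s_i$ in the system $X\cup\{i\}$ with $h_i=0$. Griffiths' inequalities \cite{KS} state that covariances of products of spins are nonnegative in a ferromagnet with nonnegative fields. Hence $x$ is nondecreasing in the couplings, and
\be
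1\le\frac{Z_+(X)}{Z_-(X)}\le\frac{Z_+(V)}{Z_-(V)} .
\label{griffiths}
\ee
In particular $K_i\ge1$.

Let $C^\pm_{jk}$ be the covariance of $s_j$ and $s_k$ in the system with partition function $Z_\pm(V)$, and regard the fields $h_j\pm J_{ij}$ as couplings to a ghost spin. A current $\mathsf n$ assigns an integer $\mathsf n_b\ge0$ to each bond $b$, including the ghost bonds. Its weight is $\omega_\pm(\mathsf n)=\prod_bJ_b^{\mathsf n_b}/\mathsf n_b!$, and $\partial\mathsf n$ is its set of vertices of odd degree. The switching lemma \cite{GHS,Aizenman} gives
\[
Z_\pm(V)^2\,C^\pm_{jk}=\sum\omega_\pm(\mathsf n_1)\,\omega_\pm(\mathsf n_2).
\]
The sum is over pairs with $\partial\mathsf n_1=\{j\}\triangle\{k\}$ and $\partial\mathsf n_2=\emptyset$, such that $\mathsf n_1+\mathsf n_2$ does not connect $j$ to the ghost. This is an identity between absolutely convergent power series, so it holds for ghost couplings of either sign.

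We group the terms according to the cluster $A\subset V$ of $j$ in $\mathsf n_1+\mathsf n_2$, which contains $k$. The bonds leaving $A$ carry no current, and the sum over the remaining bonds outside $A$ gives $Z_\pm(V\setminus A)^2$. Therefore
\[
C^\pm_{jk}=\sum_Ac_{jk}(A)\left[\frac{Z_\pm(V\setminus A)}{Z_\pm(V)}\right]^2 .
\]
The coefficient $c_{jk}(A)$ involves only the couplings inside $A$. It is nonnegative and is the same for both signs. By Eqs.~(\ref{yising}) and (\ref{griffiths}), for $j,k\ne i$,
\be
\frac{\partial^2y_i}{\partial h_j\partial h_k}=\frac{C^+_{jk}-C^-_{jk}}{2}\le0 .
\label{concave}
\ee
Second derivatives involving $h_i$ vanish. Equation~(\ref{concave}) is a variant of Graham's refinement of the GHS inequality \cite{Graham}.

It follows that $y_i$, evaluated at the fields $\lambda h_j$, is a concave function of $\lambda\ge0$. It vanishes at $\lambda=0$, so $\sum_jh_j\,\partial y_i/\partial h_j\le y_i$. Multiplying by $L'(y_i)=1-m_i^2$, and using $\Cov(s_i,s_j)\ge0$, we obtain Eq.~(\ref{main}).

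\end{document}
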